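\documentclass{amsart}

\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

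\begin{document}

\title{Tits buildings beyond compact subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitchloo and Morava showed that compact subgroups of an extended loop group
have contractible fixed sets on its topological Tits building, and Kitchloo
generalized this to Kac-Moody groups. We remove the compactness hypothesis.
For every Kac-Moody group, and every group of algebraic symmetries of its flag
variety, the fixed set is contractible if the orbits are bounded, and empty if
they are not. In particular, the affine Springer fibers of a bounded element
glue up to a contractible space. The combinatorics behind the proof also
computes the dominant $K$-theory of the building for every symmetrizable
Cartan matrix, which extends the calculations of Freed, Hopkins and Teleman,
and of Kitchloo.
\end{abstract}

\maketitle

\begin{center}
{\bf Introduction}
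\end{center}

If $G$ is a simple, simply connected compact Lie group, then the flag manifolds
of its polynomial loop group fit together into a topological Tits building
\[
\bA(L_{alg}G) = \hocolim_J \; L_{alg}G/H_J \;.
\]
The main theorem of Kitchloo and Morava \cite[Thm.~7.5]{KM} says that every
{\bf compact} subgroup of $\T \ltimes L_{alg}G$ has a contractible fixed set
there. The nonequivariant statement is in Mitchell's account \cite{Mi} of work
of Quillen. Kitchloo \cite[\S 3]{Ki} later treated compact subgroups of the
unitary form of any Kac-Moody group, and that is the most general version we
know.

These flag manifolds are unions of projective varieties, and they have many
more symmetries: the formal loop group $G_\C(\C((z)))$ acts on them, as do all
formal changes of the coordinate $z$. We show that the theorem holds for
{\bf every} subgroup of this larger group which has a fixed point at all, and
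likewise for every Kac-Moody group. The subgroup need not be compact, closed,
reductive or type-preserving.

For a building with its metric topology such statements are classical, because
a fixed set can be contracted along geodesics \cite[\S 4.6]{Lu}. In the coarser
topology used here that contraction is discontinuous. For compact groups there
are two substitutes, an affine structure \cite{KM} and an equivariant
contraction \cite{Ki}, but for noncompact groups we will see that no equivariant
contraction need exist. The closest earlier result about noncompact symmetries
is due to Tao and Travkin \cite{TT}, following Varshavsky. They prove a descent
theorem for $\mathcal D$-modules along the affine Springer maps, which on fibers
is a characteristic zero, homological form of our theorem for a single element
of a loop group.

The first section fixes notation. In the second we state the main theorem,
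together with a version for the full Tits building, and give two examples which
mark its limits; one of them shows that it is {\bf false} for smooth loops. In
\S 3 we compute the dominant $K$-theory of the building. This was known for
affine matrices \cite{FHT}, and for those of compact and extended compact type
\cite{Ki}; in general the answer is a sum over the weights in the Tits cone,
and it can contain torsion of any order. The main theorem is proved in the
appendix.

Several ideas are borrowed. Working one Schubert cell at a time is the method
of \cite{Mi} and \cite{Ki} (see also \cite{HKM}). Projections between residues
are a basic tool of Tits, and the alternative in Theorem \ref{main}(c) is a
topological form of Serre's criterion for complete reducibility \cite{Se}. The
shape of the formula in \S 3 was suggested by the descent-set decompositions of
Davis, Dymara, Januszkiewicz, Meier and Okun \cite{DDJO,DDJMO}.

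\section{The building of a Kac-Moody group}

Fix a generalized Cartan matrix $A$, indexed by a finite set $S$. Let $\cG$ be
the simply connected complex Kac-Moody group, $K$ its unitary form, $T$ the
maximal torus of $K$, and $(W,S)$ its Weyl group \cite{Ku,Ki}. For
$J \subseteq S$ there is a parabolic subgroup $P_J \supseteq B = P_\emptyset$,
with $K_J = K \cap P_J$, and a flag variety
\[
F_J = \cG/P_J = K/K_J \;.
\]
We call $J$ {\bf spherical} if $W_J$ is finite; then $K_J$ is a compact
connected Lie group. The descent set
\[
D(v) = \{ s \in S \;|\; \ell(vs) < \ell(v) \}
\]
of any $v \in W$ is spherical \cite[Lemma 4.7.2]{Da2}.

Points of $F = F_\emptyset$ are {\bf chambers}. The fibers of
$\pi_J : F \to F_J$ are {\bf residues} of type $J$, and we identify them with
the points of $F_J$. Put $\delta(gB,hB) = v$ if $g^{-1}h \in BvB$; the length of
$v$ is the distance between the two chambers. Let $c_0 = B$ be the base chamber
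and $C_v = BvB/B$ the Schubert cell. We need two standard facts,
\cite[\S 5.3]{AB} and \cite[Ch.~VII]{Ku}.

{\bf (F1)} Each residue contains a unique chamber nearest to $c_0$. A chamber
$c \in C_v$ is the nearest one in its $J$-residue if and only if
$J \cap D(v) = \emptyset$. In that case
$\delta(c_0,c') = v\,\delta(c,c')$, with lengths adding, for every $c'$ in that
residue.

{\bf (F2)} The union of the $C_v$, over a finite set closed downward in the
Bruhat order, is a projective variety, and so is its image in each $F_J$. We
call these (possibly reducible) sets Schubert varieties. The projections between
them are morphisms, $\cG$ acts by morphisms, and $F_J$ has the colimit of their
classical topologies.

A complex projective variety is also a compact real algebraic set
\cite[\S 3.4]{BCR}. Morphisms, and their complex conjugates, are regular maps
between these real varieties.

\begin{defn}
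{\it $\Aut(F)$ is the group of bijections $g$ of $F$ such that
\[
\delta(gc,gc') = \sigma_g(\delta(c,c'))
\]
for some automorphism $\sigma_g$ of $(W,S)$, and such that $g$ and $g^{-1}$ are
real regular maps on each Schubert variety. A subgroup is {\bf bounded} if it
has an orbit contained in a Schubert variety.}
\end{defn}

This group contains the image of $\cG$, the symmetries of $A$, and complex
conjugation. An element $g$ induces homeomorphisms $F_J \to F_{\sigma_g J}$,
since $\pi_J$ is a quotient map.

Let $\cS$ be the poset of spherical subsets of $S$, and $\cP$ the poset of
proper subsets. The {\bf topological Tits building} and the {\bf full} building
are
\[
\bA = \hocolim_{J \in \cS} F_J \;, \qquad \bB = \hocolim_{J \in \cP} F_J \;.
\]
A point of either is a formal convex combination $\sum t_i R_i$, with $t_i > 0$,
of a chain $R_0 \subsetneq \dots \subsetneq R_m$ of residues. The group
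$\Aut(F)$ acts by homeomorphisms, and it preserves inclusions of residues. Hence
a point is fixed by a subgroup $\Gamma$ exactly when each $R_i$ is
$\Gamma$-stable.

\begin{ex}\label{loops}
For the untwisted affine matrix of $G$ we have $\cS = \cP$, and
$\bA = \bB = \bA(L_{alg}G)$. The $F_J$ are the affine flag varieties, that is,
the quotients of $G_\C(\C((z)))$ by its parahoric subgroups
\cite[Ch.~XIII]{Ku}. The formal loop groups of $G_\C$ and of its adjoint form
act through $\Aut(F)$. So do the automorphisms of $G_\C$, and all substitutions
$z \mapsto a_1 z + a_2 z^2 + \cdots$ with $a_1 \neq 0$, among them the rotations
$\T$.
\end{ex}

\section{Symmetries \& fixed points}

Here is the main result; its proof is in \S 4.

\begin{thm}\label{main}
Let $A$ be any generalized Cartan matrix, and $\Gamma$ {\bf any} subgroup of
$\Aut(F)$.

{\rm (a)} The fixed set $\bA^\Gamma$ is contractible if $\Gamma$ is bounded, and
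is empty otherwise.

{\rm (b)} If $A$ is indecomposable and $W$ is infinite, then $\bB^\Gamma$ is
contractible if $\Gamma$ stabilizes a proper residue, and is empty otherwise.

{\rm (c)} Suppose that $W$ is finite, that $\Gamma$ is a group of holomorphic or
antiholomorphic automorphisms of $\cG$, and that $\bB^\Gamma$ is not empty. Let
$Q$ be a minimal stable residue, $I$ its type, and $N$ the unipotent radical of
its stabilizer in $\cG$. If no residue opposite to $Q$ is stable, then
$\bB^\Gamma$ is contractible. Otherwise
\[
\bB^\Gamma \simeq S^{d+k-1} \;,
\]
where $d = \dim_\R N^\Gamma$ and $k$ is the number of orbits of $\Gamma$ on
$S - I$.
\end{thm}

[For trivial $\Gamma$, part (c) gives a sphere of dimension $\dim K - 1$, as it
should: in finite type $\bB$ is the unit sphere in the Lie algebra of $K$.]

\begin{cor}
A compact group which acts continuously on $F$ through $\Aut(F)$ has a
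contractible fixed set in $\bA$.
\end{cor}

\begin{proof}
Its orbits are compact, so by (F2) they lie in Schubert varieties.
\end{proof}

This contains \cite[Thm.~7.5]{KM} and the theorem of \cite[\S 3]{Ki}. For
noncompact $\Gamma$, the pieces from which $\bA^\Gamma$ is glued can be quite
complicated. In the situation of Example \ref{loops}, a subset
$\mathfrak s$ of the formal loop algebra of $G_\C$ has {\bf affine Springer
fibers}
\[
F_J^{\mathfrak s} = \{ gP_J \;|\; {\rm Ad}(g^{-1})\, \mathfrak s \subseteq
\Lie P_J \} \;,
\]
where $P_J$ now denotes the parahoric subgroup of the formal loop group. These
are usually singular, and need not have a cell decomposition by affine spaces.

\begin{cor}
If $\mathfrak s$ is contained in the Lie algebra of some parahoric subgroup $P$,
then $\hocolim_{J \in \cS} F_J^{\mathfrak s}$ is contractible.
\end{cor}

\begin{proof}
Let $\Gamma$ be the subgroup of the pro-algebraic group $P$ generated by the
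elements $\exp(t\xi)$, for $t \in \C$ and $\xi \in \mathfrak s$. If $P'$ is
another parahoric, then $P \cap P'$ is a closed subgroup of $P$ containing a
congruence subgroup, with Lie algebra $\Lie P \cap \Lie P'$. So
$\Gamma \subseteq P'$ if and only if $\mathfrak s \subseteq \Lie P'$, and the
homotopy colimit is $\bA^\Gamma$.
\end{proof}

\section*{Two limits of the theorem}

Both can be seen already for $G = SU(2)$.

{\bf 1.} {\it The contractions cannot be made equivariant.} As a set, $\bA$ is
the tree of $SL_2(\C((z)))$. The bounded group $P = SL_2(\C[[z]])$ fixes a single
point $o$. Suppose that $h_t$ is a $P$-equivariant homotopy from the identity of
$\bA$ to a constant map, whose value must be $o$.

Let $x$ be a vertex at distance two from $o$. Its stabilizer in $P$ is conjugate
to the group of matrices whose lower left entry is divisible by $z^2$, and the
fixed set of that stabilizer is the arc $[o,x]$. The path $h_t(x)$ stays in this
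arc, so at some time $\tau$ it passes through the midpoint. Since $P$ is
transitive on such vertices, $h_\tau$ sends each of them to its midpoint.

Now let $u$ be any neighbor of $o$. The neighbors of $u$ form a copy of $\C P^1$
in $\bA$, which contains $o$, and $h_\tau$ has the constant value $u$ on the
complement of $o$. By continuity $h_\tau(o) = u$. This cannot hold for every
$u$.

{\bf 2.} {\it The loops cannot be made smooth.} The smooth building $\bA(LG)$ of
\cite{KM} also has an action of the complex group $LG_\C$ \cite[Ch.~8]{PS}. The
stabilizers of the two ends of an edge are the group $L^+$ of loops which extend
holomorphically over the unit disk, and $dL^+d^{-1}$, where $d = \diag(1,z)$.
Their intersection consists of the elements of $L^+$ which are upper triangular
at $0$.

Let $\Gamma \subset L^+$ consist of the elements which are upper triangular at
$\frac12$. It lies in the conjugate of $L^+$ by $\diag(1,z-\frac12)$. The
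function $\phi = (1 - \frac{1}{2z})^{1/2}$ is smooth on the circle, and
\[
\diag(1,z-\tfrac12) = \phi \cdot \diag(\phi^{-1},\phi) \cdot d \;,
\]
so $\Gamma$ fixes vertices of both types. If it fixed an edge, then the trace of
every commutator in $\Gamma$ would take the value $2$ at $z = 0$. This is not
so, because evaluation at $0$ maps $\Gamma$ onto $SL_2(\C)$. Thus
$\bA(LG)^\Gamma$ lies in the disjoint union of the two spaces of vertices and
meets both, so it is {\bf disconnected}.

\begin{question}
Which noncompact subgroups of $LG_\C$ have contractible fixed sets in the smooth
building?
\end{question}

\section{The dominant $K$-theory of the building}

Kitchloo and Morava \cite[\S 3]{KM} proposed that a suitable equivariant
$K$-theory should relate the building to positive energy representations.
Kitchloo \cite{Ki} constructed such a theory, and we begin by recalling it. In
this section $A$ is symmetrizable.

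Write $h_s$ for the simple coroots, and $\nu \leq \mu$ if $\mu - \nu$ is a sum
of simple roots. Let $\Lambda$ be the set of characters of $T$ in the Tits cone,
that is, those $\mu$ which are $W$-conjugate to a dominant weight $\mu^+$. Put
\[
U(\mu) = \{ s \;|\; \mu(h_s) \leq 0 \} \;, \qquad M(\mu) = S - U(\mu) \;.
\]
The same sets $U(\mu)$ will drive the proof in the appendix.

The irreducible integrable highest weight modules $L(\lambda)$ are unitary. Let
$\cH$ be the Hilbert sum of the $L(\lambda) \otimes \ell^2$, and let
$\Fred(\cH)$ be its space of Fredholm operators in the model of Atiyah and Segal
\cite[\S 3]{AS}, based at the identity. [Parametrices are part of the data in
that model; we suppress them.] {\bf Dominant $K$-theory} is the two-periodic
theory with
\[
\bK^{-n}_K(X) = \pi_n \, {\rm Map}_K(X,\Fred(\cH)) \;.
\]
For spherical $J$, let $DR_J$ be the free abelian group on the irreducible
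representations of $K_J$ which occur in $\cH$. The isotypic decomposition gives
\cite[\S 4]{Ki}
\begin{equation}\label{coeff}
\pi_n \Fred(\cH)^{K_J} \cong DR_J \otimes \pi_n \Fred(\ell^2) \;.
\end{equation}
If $V \subset L(\lambda)$ is finite-dimensional and $K_J$-invariant, then the map
$f \mapsto (1_V \otimes f) \oplus 1$ induces $[V] \otimes -$ on these groups.

For $M \subseteq S$, let $\cN_M$ be the simplicial complex of nonempty spherical
subsets of $M$. We write $\Sigma$ for unreduced suspension, with
$\Sigma \emptyset = S^0$, and $KU$ for ordinary complex $K$-theory.

\begin{thm}\label{kth}
For every symmetrizable $A$ there is an isomorphism of graded groups
\[
\bK^*_K(\bA) \cong \bigoplus_{\mu \in \Lambda}
\widetilde{KU}{}^*(\Sigma \, \cN_{M(\mu)}) \;.
\]
\end{thm}

The point is to find bases of the groups $DR_J$ which are compatible with all
the restriction maps. For $\mu \in \Lambda$, let $\xi_\mu \in L(\mu^+)$ be an
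extremal vector of weight $\mu$. Let $V_\mu$ be the module it generates under
the Cartan subalgebra and the Chevalley generators $e_s, f_s$ with
$s \in U(\mu)$.

\begin{lem}\label{basis}
Each $V_\mu$ is finite-dimensional. If $J$ is spherical, then the classes
$[V_\mu]$, for those $\mu \in \Lambda$ with $J \subseteq U(\mu)$, form a basis of
$DR_J$.
\end{lem}

\begin{proof}
Since $\mu$ is extremal, one of $\mu \pm \alpha_s$ is not a weight of
$L(\mu^+)$. If $\mu(h_s) \leq 0$, the representation theory of
$\mathfrak{sl}_2$ therefore gives $f_s \xi_\mu = 0$. So $V_\mu$ is generated from
$\xi_\mu$ by the $e_s$ alone. Its weights satisfy $\mu \leq \nu \leq \mu^+$, with
$\mu$ occurring once, and hence it is finite-dimensional. It is $K_J$-invariant
for every spherical $J \subseteq U(\mu)$.

An irreducible representation $E_\nu$ of $K_J$ is determined by its lowest
weight $\nu$, which satisfies $J \subseteq U(\nu)$. If $E_\nu$ occurs in $\cH$
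then $\nu \in \Lambda$, because every weight of $L(\lambda)$ is conjugate to a
dominant one \cite[\S 11.2]{Ka}. Conversely, if $\nu \in \Lambda$ and
$J \subseteq U(\nu)$, then $\xi_\nu$ generates a copy of $E_\nu$. So these
$E_\nu$ form a basis of $DR_J$.

Let $n(\mu) \geq 0$ be the height of $\mu^+ - \mu$. If $\nu \neq \mu$ is a weight
of $V_\mu$, then $\nu > \mu$, and $\nu^+ \leq \mu^+$ since $\nu^+$ is a weight of
$L(\mu^+)$. Thus $n(\nu) < n(\mu)$. It follows that $[V_\mu]$ is $[E_\mu]$ plus a
finite sum of classes $[E_\nu]$ with $n(\nu) < n(\mu)$, and induction on $n$
shows that the $[V_\mu]$ are a basis as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kth}]
Let $\Delta = |\cS| = \bA/K$. For $x \in \Delta$, let $J(x)$ be the smallest
member of the chain which supports $x$. For $M \subseteq S$ we have the
subcomplex
\[
\Delta^M = \{ x \;|\; J(x) \cap M \neq \emptyset \} \;.
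\]
The retraction $J \mapsto J \cap M$ of posets shows that
$\Delta^M \simeq \cN_M$. Since $\Delta$ is a cone,
\[
KU^*(\Delta,\Delta^M) \cong \widetilde{KU}{}^*(\Sigma \cN_M) \;.
\]

For a subcomplex $Z \subseteq \Delta$, let $\cM(Z)$ be the space of maps
$f : Z \to \Fred(\cH)$ such that $f(x)$ is fixed by $K_{J(x)}$ for all $x$. This
is the space of $K$-maps to $\Fred(\cH)$ from the part of $\bA$ over $Z$. Let
$\cM_\mu(Z)$ be the space of maps $Z \to \Fred(\ell^2)$ which equal $1$ on
$Z \cap \Delta^{M(\mu)}$. Define
\[
\Phi_\mu : \cM_\mu(Z) \to \cM(Z) \;, \qquad
\Phi_\mu(f)(x) = (1_{V_\mu} \otimes f(x)) \oplus 1 \;.
\]
This operator is fixed by $K_{J(x)}$: either $J(x) \subseteq U(\mu)$, and $V_\mu$
is invariant, or else $x \in \Delta^{M(\mu)}$, and the operator is the identity.
We claim that
\[
\sum_\mu \Phi_{\mu *} : \bigoplus_{\mu \in \Lambda} \pi_n \cM_\mu(Z) \to
\pi_n \cM(Z)
\]
is an isomorphism for $n \geq 2$. Taking $Z = \Delta$ and using periodicity then
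proves the theorem.

We use induction on the number of simplices, starting from $Z = \emptyset$.
Suppose $Z$ is obtained from $Z'$ by attaching an $m$-simplex whose chain begins
with $J$. Then $\cM(Z) \to \cM(Z')$ is a fibration with fiber
$\Omega^m \Fred(\cH)^{K_J}$. Likewise $\cM_\mu(Z) \to \cM_\mu(Z')$ is a
fibration, whose fiber is $\Omega^m \Fred(\ell^2)$ if $J \subseteq U(\mu)$, and a
point otherwise. The $\Phi_\mu$ are maps of fibrations. By (\ref{coeff}) and
Lemma \ref{basis}, their sum is an isomorphism on the homotopy groups of the
fibers in all positive degrees. The five lemma completes the induction.
\end{proof}

\begin{ex}
Suppose $W$ is infinite and every proper subset of $S$ is spherical. This is the
{\bf compact type}, which includes loop groups. Then $\cN_M$ is a simplex unless
$M = \emptyset$ or $M = S$, and $\cN_S$ is a sphere of dimension $|S|-2$. Apart
from the weights with $M(\mu) = \emptyset$, which are the $W$-invariant ones, we
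get one copy of $\Z$ in degree $|S|-1$ mod $2$ for each regular dominant weight
$\lambda + \rho$. This is the answer of \cite{FHT} and \cite{Ki}.

In the extended compact type of \cite{Ki} there is just one minimal nonspherical
subset $I_0$. Then only $M = \emptyset$ and $M = I_0$ contribute, which recovers
the groups found there.
\end{ex}

\begin{cor}
If $A$ has a proper nonspherical subset, then some dominant weight which is
neither regular nor $W$-invariant contributes to $\bK^*_K(\bA)$. Moreover, for
every finite polyhedron $X$ there is a symmetric $A$ for which each regular
dominant weight contributes a summand $\widetilde{KU}{}^*(\Sigma X)$. In
particular, torsion of every order occurs.
\end{cor}

\begin{proof}
If $M$ is a minimal nonspherical subset, then $\cN_M$ is the boundary of a
simplex, and $M = M(\mu)$ for some dominant $\mu$. This proves the first claim.

For the second, choose a flag triangulation of $X$, with vertex set $S$. For
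$s \neq t$ put $a_{st} = 0$ if $s$ and $t$ span an edge, and $a_{st} = -2$ if they
do not. The nonempty spherical subsets are then exactly the simplices, so
$\cN_S = X$. Moore spaces supply the torsion.
\end{proof}

\section{Appendix: Contracting the fixed points}

We now prove Theorem \ref{main}. Let $\cC$ be $\cS$ or $\cP$, and let $Y$ be the
fixed set of $\Gamma$ in the corresponding building. It is nonempty exactly when
$\Gamma$ stabilizes a residue with type in $\cC$.

For $\cC = \cS$ this happens exactly when $\Gamma$ is bounded. Indeed, a
spherical residue lies in a Schubert variety. Conversely, the set $\bA$ carries a
complete CAT(0) metric \cite{Da1}, which is invariant under all automorphisms of
the building if we take the same edge length for each $s \in S$. A bounded group
has bounded orbits in this metric, so it has a fixed point by the theorem of
Bruhat and Tits \cite[Ch.~11]{AB}. [We make no other use of the metric.]

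From now on, then, $Q$ is a stable residue of type $I \in \cC$. After conjugating
$\Gamma$ by an element of $\cG$ we may assume that $c_0 \in Q$. Note that
$\Gamma$ need not fix $c_0$, or any other chamber.

Let $\Pi = \{ \sigma_g \;|\; g \in \Gamma \}$, and let $\cC^\Pi$ be the poset of
$\Pi$-invariant members of $\cC$. It contains the type of every stable residue in
our building. For $J \in \cC^\Pi$, let $Z_J \subseteq F_J$ be the set of stable
residues. A residue of invariant type which contains a stable residue is itself
stable, so the $Z_J$ form a diagram over $\cC^\Pi$.

For $v \in W$ define
\[
U(v) = D(v) \cup \{ s \in S \;|\; vsv^{-1} \in W_I \} \;.
\]
We use the following facts about weights \cite[\S\S 3.11, 3.12]{Ka}. The coroot
$vh_s$ is negative if $s \in D(v)$, and positive otherwise. A dominant weight
$\lambda$ satisfies $w\lambda \leq \lambda$ for all $w$. If $\mu(h_s) \geq 0$ for
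all $s \in J$, then the stabilizer of $\mu$ in $W_J$ is generated by those
$s \in J$ with $\mu(h_s) = 0$.

Choose a dominant weight $\lambda$ which vanishes on $h_s$ exactly for $s \in I$,
so that its stabilizer is $W_I$. If $\mu = v^{-1}\lambda$, then
$\mu(h_s) = \lambda(vh_s)$. This is $\leq 0$ for $s \in D(v)$ and $\geq 0$ for
the other $s$, and it vanishes exactly when $vsv^{-1} \in W_I$. Hence
\begin{equation}\label{weights}
U(v) = \{ s \;|\; \mu(h_s) \leq 0 \} \;.
\end{equation}
In particular, $U(v)$ depends only on the coset $W_I v$.

\begin{lem}\label{size}
{\rm (a)} If $I$ is spherical, then so is $U(v)$.

{\rm (b)} If $A$ is indecomposable, $W$ is infinite and $I \neq S$, then
$U(v) \neq S$.

{\rm (c)} If $W$ is finite, with longest element $w_0$, then $U(v) = S$ if and
only if $v \in W_I w_0$.
\end{lem}

\begin{proof}
For (a), take $v$ to be the longest element of its coset. If $vsv^{-1} \in W_I$,
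then $vs$ lies in the same coset and is shorter. So $U(v) = D(v)$, which is
spherical.

By (\ref{weights}), $U(v) = S$ means that $\mu$ is antidominant. In that case
every $\nu \in W\lambda$ satisfies $\mu \leq \nu \leq \lambda$, so the orbit
$W/W_I$ is finite. But a proper parabolic subgroup of an infinite irreducible
Coxeter group has infinite index \cite[Prop.~4.2]{De}, which gives (b). If $W$ is
finite, the only antidominant weight in $W\lambda$ is $w_0\lambda$, which gives
(c).
\end{proof}

\begin{lem}\label{proj}
Let $c \in C_v$, let $J \cap D(v) = \emptyset$, and let $R$ be the $J$-residue of
$c$. Then the chambers of $R$ nearest to $Q$ form the $(J \cap U(v))$-residue
$R'$ of $c$. If $R$ is stable, then $R'$ is stable and $U(v)$ is $\Pi$-invariant.
\end{lem}

\begin{proof}
Let $c' \in R$, and put $x = \delta(c,c') \in W_J$. By (F1) we have
$\delta(c_0,c') = vx$. So $\delta(Q,c')$ is the coset $W_I vx$, and
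$\delta(Q,R) = W_I v W_J$.

Write $v = uw$, where $u \in W_I$ and $w$ is the shortest element of $W_I v$.
Lengths add in this product, so $D(w) \subseteq D(v)$. Thus $w$ is shortest in
both $W_I w$ and $wW_J$, and it is therefore the unique shortest element of the
double coset \cite[\S 2.3]{AB}. It follows that $c'$ is nearest to $Q$ if and only
if $W_I vx = W_I v$, that is, if and only if $x$ fixes $\mu = v^{-1}\lambda$.
Since $\mu(h_s) \geq 0$ for $s \in J$, equation (\ref{weights}) identifies the
stabilizer of $\mu$ in $W_J$ with $W_{J \cap U(v)}$. This proves the first claim.

Suppose $R$ is stable. As $\Gamma$ preserves $Q$, $R$ and distances, it preserves
$R'$. Also $\Pi$ preserves the set $\delta(Q,R)$, and hence fixes its shortest
element $w$. Since it preserves $I$ too, it preserves $U(w) = U(v)$.
\end{proof}

List the elements of $W$ as $v_0 = 1, v_1, v_2, \dots$, in such a way that every
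initial segment is closed downward in the Bruhat order. Let $F^n$ be the union of
the cells $C_{v_0}, \dots, C_{v_n}$, and put
\[
F^n_J = \pi_J(F^n) \;, \qquad Z^n_J = Z_J \cap F^n_J \;, \qquad
Y_n = \hocolim_{J \in \cC^\Pi} Z^n_J \;.
\]
By (F1), the difference $F^n_J - F^{n-1}_J$ is empty if $J$ meets $D(v_n)$, and is
the bijective image of $C_{v_n}$ if it does not.

\begin{lem}\label{tame}
The spaces $Z^n_J$ are compact polyhedra, and the inclusions
$Z^{n-1}_J \subseteq Z^n_J$ and $Y_{n-1} \subseteq Y_n$ are closed cofibrations.
The space $Y$ is the colimit of the $Y_n$.
\end{lem}

\begin{proof}
The space $Z^n_J$ is the image under $\pi_J$ of
\[
\bigcap_{g \in \Gamma} \{ c \in F^n \;|\; \pi_J(gc) = \pi_J(c) \} \;.
\]
Each set in this intersection is the equalizer of two real regular maps. An
{\bf arbitrary} intersection of real algebraic subsets is algebraic, so $Z^n_J$ is
compact and semialgebraic. A pair of such sets can be triangulated
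\cite[Thm.~9.2.1]{BCR}, and homotopy colimits preserve objectwise closed
cofibrations.

Finally, the building is the colimit of the compact Hausdorff spaces
$\hocolim_{\cC} F^n_J$. The closed set $Y$ meets the $n$th of these in the image
of the compact space $Y_n$ under a continuous injection.
\end{proof}

The next statement is the heart of the matter. We do not need to know anything
about how $Z_J$ meets a Schubert cell, except that the answer is the same for $J$
as for $J \cap U(v)$.

\begin{prop}\label{step}
The space $Y_0$ is contractible. If $n \geq 1$ and $U(v_n) \in \cC$, then
$Y_{n-1} \subseteq Y_n$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The space $Y_0$ is the nerve of the poset of those $J \in \cC^\Pi$ for which the
$J$-residue of $c_0$ is stable. This poset contains $I = U(1)$, and by Lemma
\ref{proj} it is closed under $J \mapsto J \cap I$. The inclusions
$J \supseteq J \cap I \subseteq I$ contract it.

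Now put $v = v_n$ and $U = U(v)$, and assume that $Y_n \neq Y_{n-1}$. Then some
stable residue has its nearest chamber to $c_0$ in $C_v$, so $U \in \cC^\Pi$ by
Lemma \ref{proj}. For each $J \in \cC^\Pi$ we therefore have a square
\[
\begin{CD}
Z^{n-1}_{J \cap U} @>>> Z^n_{J \cap U} \\
@VVV @VVV \\
Z^{n-1}_J @>>> Z^n_J \;,
\end{CD}
\]
natural in $J$. We claim that the right vertical map restricts to a bijection
\[
Z^n_{J \cap U} - Z^{n-1}_{J \cap U} \longrightarrow Z^n_J - Z^{n-1}_J \;.
\]
Since $D(v) \subseteq U$, the set $J$ meets $D(v)$ if and only if $J \cap U$ does,
and in that case both sides are empty. Otherwise the two sides are identified with
subsets of $C_v$: the chambers whose $(J \cap U)$-residue is stable, and those
whose $J$-residue is stable. The first subset lies in the second because $J$ is
invariant, and the second lies in the first by Lemma \ref{proj}. This proves the
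claim.

The map from the pushout of the square to $Z^n_J$ is thus a continuous bijection
from a compact space to a Hausdorff space, and so a homeomorphism. Taking homotopy
colimits gives a pushout
\[
\begin{CD}
\hocolim_J Z^{n-1}_{J \cap U} @>>> \hocolim_J Z^n_{J \cap U} \\
@VVV @VVV \\
Y_{n-1} @>>> Y_n \;,
\end{CD}
\]
whose top map is a closed cofibration, by Lemma \ref{tame}. It is enough to show
that this top map is a homotopy equivalence.

The functor $J \mapsto J \cap U$, from $\cC^\Pi$ to the poset of invariant subsets
of $U$, is right adjoint to the inclusion. It is therefore homotopy cofinal
\cite[\S 19.6]{Hi}. Its target has the terminal object $U$, so the top map is
equivalent to
\[
Z^{n-1}_U \longrightarrow Z^n_U \;.
\]
But $v \neq 1$, so $D(v)$ is a nonempty subset of $U$. Hence
$F^{n-1}_U = F^n_U$, and this last map is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
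In cases (a) and (b), list $W$ in order of length. By Lemma \ref{size}, every
$U(v)$ lies in $\cC$. So $Y$ is the colimit of a sequence of closed cofibrations
between contractible spaces, and is contractible.

In case (c), take $Q$ minimal, as in the statement. The coset $W_I w_0$ is closed
upward in the Bruhat order, and it does not contain $1$. List its complement
first, and then the coset, each in order of length. Let $Y' \subseteq Y$ be the
stage reached at the end of the complement. It is contractible, by Lemma
\ref{size}(c) and Proposition \ref{step}. Hence $Y \simeq Y/Y'$, which is the
one-point compactification of $Y - Y'$.

A point of $Y$ lies outside $Y'$ exactly when the smallest residue $R$ in its
chain has $\delta(Q,R) = W_I w_0$. The type $J$ of such an $R$ is contained in
$I^* = w_0 I w_0$. Now apply Lemma \ref{proj} with the roles of $Q$ and $R$
exchanged. The chambers of $Q$ nearest to $R$ form a stable residue, whose Weyl
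group is conjugate to a subgroup of $W_J$. By minimality that residue is $Q$
itself, so
\[
|W_I| \leq |W_J| \leq |W_{I^*}| = |W_I| \;.
\]
Thus $J = I^*$, which says that $R$ is opposite to $Q$.

It follows that $Y - Y' \cong O \times E$, where $O$ is the space of stable
residues opposite to $Q$, and $E \subseteq |\cP^\Pi|$ is the set of points whose
chain begins with $I^*$. Conjugation by $w_0$ commutes with $\Pi$, so the
invariant proper subsets containing $I^*$ correspond to the proper subsets of a
set with $k$ elements. Their nerve is a $(k-1)$-simplex, and $E$ is its interior.

If $O$ is empty, then $Y = Y'$ is contractible. Otherwise, recall that $N$ acts
simply transitively on the residues opposite to $Q$. Choosing a stable one
identifies $O$ with $N^\Gamma = \exp((\Lie N)^\Gamma) \cong \R^d$. Then
$Y - Y' \cong \R^{d+k-1}$, and $Y \simeq S^{d+k-1}$.
\end{proof}

\end{document}
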